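# Exact Bounds on Multi-Body Corrections to Nuclear Reaction Rates in Plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-perturbative bounds are derived for the rate of a nonresonant nuclear reaction in an equilibrium plasma. The enhancement over the Gamow rate never exceeds the Boltzmann factor of the plasma free energy released when the two nuclei merge. For quantum ions in a linearly screening electron gas we also obtain a lower bound, a closed-form ceiling valid at any coupling, and Salpeter's formula with its logarithmic correction and a remainder uniform in the Gamow exponent. Where off-shell effects were predicted to raise rates by a factor of $10^5$, the whole enhancement in this model is less than 2.

---

A thermonuclear rate is exponentially small, so an effect that is negligible in the thermodynamics of a plasma need not be negligible in the rate. One such effect is the power-law tail that collisions add to the equilibrium momentum distribution [1]. Savchenko [2] concluded that the tunneling probability should be averaged over this tail. He found a relative correction $r_{12}\propto(\hbar\nu/T)\,e^{\tau}/\tau^{8}$, where $\nu$ is the collision frequency and $\tau$ the Gamow exponent. It exceeds $10^5$ in a dense DT plasma and for $p+{}^7$Be in the Sun. Large enhancements were obtained again in [3], and the possibility is still quoted [4].

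The prevailing view is that the enhancement is given by Salpeter's formula [5], or more generally by a difference of free energies [6], with corrections for the size of the tunneling region [7]. Brown and Sawyer [8] confirmed this through order $e^4$ in the coupling to the plasma. The field theory was extended to highly charged impurities in [9], and simulations support the picture at strong coupling [10]. The averaging over momenta was criticized in [11,12], and the current solar evaluation [13] relies on [11]. These arguments do not bound the sum of all neglected orders. That matters here, because a term of high order in the coupling could be multiplied by $e^{\tau}$.

In this paper we bound the rate itself, without expanding in the collisions, in $\hbar$, or in the tunneling length. An upper bound, Eq. (7), holds for the full plasma of electrons and nuclei. For quantum ions with linearly responding electrons we prove a two-sided bound, Eq. (12), an explicit ceiling, Eq. (20), and a two-term weak-coupling law with a uniform remainder, Eq. (21). This model treats exactly the ion–ion collisions responsible for the tail.

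The closest exact result is that of Leggett and Baym [14]. They bounded barrier penetration in an equilibrium medium by its Born–Oppenheimer value, and related the latter to the affinity of the medium for helium. Equation (7) is a free-energy form of their idea, and its proof uses the convexity behind the united-atom inequality [15]. Debye–Hückel limits have been proved for charge-symmetric systems [16] and for the classical two-dimensional one-component plasma [17]. A maximum principle for the classical Coulomb gas, different from the one used below, appears in [18]. To our knowledge the bounds (12) and (20), and the proof of (21), are new.

As in [2], the astrophysical factor $S_0$ is constant and unaffected by the medium. To lowest order in the nuclear interaction, and for an energy release large compared with plasma energies, the rate coefficient is [8,10]

$$K=\frac{\hbar S_0}{\pi m_rZ_1Z_2e^2}\,g(0). \tag{1}$$

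Here $m_r$ is the reduced mass and $g(0)$ is the quantum pair distribution of the reactants at contact. We take Eq. (1) as the starting point. The value $g_C$ of $g(0)$ for an isolated Coulomb pair gives the Gamow rate $K_M$. The quantity to be bounded is $f=K/K_M=g(0)/g_C$, which is $1+r_{12}$ in [2]. Nuclei obey Boltzmann statistics. Exchange between two identical reactants only gives a spin factor, which cancels in $f$.

We measure energies in units of $T$ and imaginary time $t$ in units of $\hbar/T$, and put $\ell=e^2/T$. In a periodic box of side $L$ define

$$\varphi_k({\bf x})=\ell\sum_{{\bf n}\in\mathbb Z^3}\frac{e^{-k|{\bf x}+L{\bf n}|}}{|{\bf x}+L{\bf n}|},\qquad(-\nabla^2+k^2)\varphi_k=4\pi\ell\,\delta . \tag{2}$$

Unit charges interact through $\varphi=\varphi_\kappa$. We consider two models.

- In the *full plasma* the electrons are quantum particles of the medium, and $\kappa$ is a regulator that is sent to zero last.
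- In the *ionic mixture* the medium contains only nuclei, and $\kappa>0$ is the screening wave number of the electrons.

We use the grand ensemble and let $L\to\infty$ at fixed densities $n_j$. Terms that vanish in this limit are omitted, and the bounds hold for every limit point.

The boundary phases of the nuclei are averaged, so their paths do not wind around the box. A nucleus of species $j$ is then a loop ${\bf X}(t)={\bf x}+\boldsymbol\omega(t)$, $0\le t\le1$. Each component of the Brownian bridge $\boldsymbol\omega$ has variance $\lambda_j^2t(1-t)$, where $\lambda_j^2=\hbar^2/m_jT$. The average over bridges is denoted by $E$.

Let $H$ be the Hamiltonian of the medium, including the chemical potential terms, and let $\Phi({\bf x})$ be the potential it creates. Its effect on positive test charges $Z_s$ moving along loops ${\bf X}_s$ is given exactly by

$$I[{\bf X}_1,{\bf X}_2,\dots]=\frac{{\rm Tr}\,\mathcal T\exp\left\{-\int_0^1\left[H+\sum_sZ_s\Phi({\bf X}_s(t))\right]dt\right\}}{{\rm Tr}\,e^{-H}} , \tag{3}$$

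where $\mathcal T$ denotes time ordering. Put $\Xi_j=E\,I[{\bf X}_j]$. Singling out one or two particles in the grand sum [19] gives $n_j=z_j\Xi_j$, where $z_j$ is the activity, and

$$g(0)=\frac{1}{\Xi_1\Xi_2}\,E\left\{e^{-Z_1Z_2\int_0^1\varphi({\bf r})dt}\,I[{\bf X}_1,{\bf X}_2]\right\}. \tag{4}$$

Both loops start at the same point, and ${\bf r}={\bf X}_1-{\bf X}_2$. For the isolated pair, $g_C=E\exp(-Z_1Z_2\ell\int dt/r)$.

Let $c$ label the merged nucleus, with $Z_c=Z_1+Z_2$ and $m_c=m_1+m_2$. The plasma free energy released by merging is

$$h=Z_1Z_2\ell\kappa+\ln\frac{\Xi_c}{\Xi_1\Xi_2}. \tag{5}$$

The first term comes from the electron polarization energy $-Z^2\ell\kappa/2$ of each nucleus, and it disappears in the full plasma. The definition of $h$ involves no tunneling between the reactants.

Write ${\bf X}_1={\bf R}+\xi_2{\bf r}$ and ${\bf X}_2={\bf R}-\xi_1{\bf r}$, with $\xi_i=m_i/m_c$. Then ${\bf R}$ and ${\bf r}$ are independent bridges with masses $m_c$ and $m_r$. Let $\Xi(Z)$ be the value of $I$ for a single charge $Z$ at rest. Appendix A shows that, for all paths,

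$$\big|E_{\bf R}\,I[{\bf R}+\xi_2{\bf r},{\bf R}-\xi_1{\bf r}]\big|\le\Xi_c,\qquad \big|I[{\bf X}_1,{\bf X}_2,\dots]\big|\le\Xi\Big(\sum_sZ_s\Big). \tag{6}$$

We insert the first inequality in Eq. (4) and use $\varphi\ge\ell/r-\ell\kappa$. In both models, at any density and temperature, this gives

$$\boxed{f\le e^{h}.} \tag{7}$$

Off-shell propagation, recoil and dynamic screening together can therefore only lower the rate from its thermodynamic value.

From here on we consider the ionic mixture. By the Feynman–Kac formula it is a classical gas of loops $a$, whose averages we denote by $\langle\cdot\rangle$. Its potential is $\Phi({\bf x},t)=\sum_aZ_a\varphi({\bf x}-{\bf X}_a(t))$. The pair energy and the energy of a test loop $b$ are

$$u(a,b)=Z_aZ_b\int_0^1\varphi({\bf X}_a-{\bf X}_b)\,dt\ge0,\qquad U_b=\sum_au(a,b). \tag{8}$$

The gas is invariant under translations and under cyclic shifts of $t$. With $N_k=\sum_jn_jZ_j^k$, we thus have $\langle U_b\rangle=Z_b\bar\psi$, where $\bar\psi=4\pi\ell N_1/\kappa^2$.

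For a set $S$ of test loops with total charge $Z_S$, define

$$D[S]=\ln\Big\langle\exp\Big\{-\sum_{s\in S}(U_s-Z_s\bar\psi)\Big\}\Big\rangle . \tag{9}$$

Let $D(Z)$ be its value for one charge at rest, and define $D_j$ by $\Xi_j=e^{D_j-Z_j\bar\psi}$. Jensen's inequality and Eq. (6) give

$$0\le D[S]\le D(Z_S),\qquad0\le D_j\le D(Z_j), \tag{10}$$

and Eq. (5) becomes $h=Z_1Z_2\ell\kappa+D_c-D_1-D_2$.

We first determine how far $f$ can fall below $e^h$. Let $E_Q$ be the average over ${\bf r}$ with the normalized Coulomb weight $g_C^{-1}\exp(-Z_1Z_2\ell\int dt/r)$. Let $\langle\cdot\rangle_c$ be the equilibrium average for the medium together with a merged nucleus on the loop ${\bf R}$. Equation (4) reads $f=e^hE_Q\langle e^{-\int V dt}\rangle_c$, where

$$V=Z_1Z_2\Big[\varphi({\bf r})-\frac\ell r+\ell\kappa\Big]+Z_1\Phi({\bf R}+\xi_2{\bf r},t)+Z_2\Phi({\bf R}-\xi_1{\bf r},t)-Z_c\Phi({\bf R},t). \tag{11}$$

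The square bracket is at most $\ell\kappa^2r/2$.

The function $\psi_c({\bf y})=\langle\Phi({\bf R}(t)+{\bf y},t)\rangle_c$ does not depend on $t$ and is a positive superposition of Yukawa potentials. For each of these, the mean over a sphere of radius $y$ is at most the central value times $\sinh(\kappa y)/\kappa y\le e^{\kappa^2y^2/6}$. Also $\psi_c(0)\le\bar\psi$, because the weight $e^{-U_c}$ lowers the mean of $U_c$. Since $E_Q$ is rotation invariant, Jensen's inequality and Eq. (7) yield

$$\boxed{h-\Delta\le\ln f\le h,} \tag{12}$$

$$\Delta=\int_0^1dt\,E_Q\Big\{\tfrac12Z_1Z_2\ell\kappa^2r+Z_1\bar\psi\big(e^{\kappa^2\xi_2^2r^2/6}-1\big)+Z_2\bar\psi\big(e^{\kappa^2\xi_1^2r^2/6}-1\big)\Big\}. \tag{13}$$

The gap $\Delta$ is a two-body quantity. With $\lambda_r^2=\hbar^2/m_rT$ and $\kappa^2\lambda_r^2\le6$, Appendix A gives

$$\Delta\le\tfrac12Z_1Z_2\ell\kappa^2r_0+Z_c\bar\psi\big(e^{\kappa^2r_0^2/6}-1\big),\qquad r_0^2=\sqrt{2\pi}\,Z_1Z_2\ell\lambda_r+\tfrac32\lambda_r^2\ln2 . \tag{14}$$

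For a single species and $\kappa\to0$, Eq. (13) tends to $(\pi/3)\ell N_2\int E_Q\,r^2dt$. The quasiclassical value of this expression is Jancovici's leading correction to $h$ [7,10]. Equation (12) turns that correction into a bound at any coupling.

Next we bound $h$ in terms of the densities. Fix a charge $Z$ at the origin. Let $\rho_j({\bf x})$ be the exact ion densities around it, which do not depend on $t$. The exact mean potential is $\psi=Z\varphi+\sum_jZ_j\varphi*\rho_j$. Denote its mean over a loop of species $j$ by $M_j\psi({\bf x})=\int_0^1E\,\psi({\bf x}+\boldsymbol\omega(t))\,dt$.

We have $\varphi=4\pi\ell\int_0^\infty e^{-\kappa^2s}e^{s\nabla^2}\delta\,ds$. Smoothing over $\boldsymbol\omega(t)$ shifts the argument $s$ of the heat kernel by at most $\lambda_j^2/8$. Hence $M_j\psi\le\alpha\psi$, where $\alpha=\max_je^{\kappa^2\lambda_j^2/8}$.

The ratio $\rho_j/z_j$ is the mean Boltzmann factor of an inserted loop. By Jensen's inequality, with $\chi=\psi-\bar\psi$,

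$$\rho_j\ge z_je^{-Z_jM_j\psi}\ge n_j\big[1-D_j-(\alpha-1)Z_j\bar\psi-\alpha Z_j\chi\big]. \tag{15}$$

The last step uses $z_j=n_je^{Z_j\bar\psi-D_j}$ and $e^{-x}\ge1-x$.

Put $\kappa_*^2=\kappa^2+4\pi\ell\alpha N_2$, $\varphi_*=\varphi_{\kappa_*}$ and $\varepsilon_*=(\varphi-\varphi_*)(0)=\ell(\kappa_*-\kappa)$. The field equation for $\psi$ is equivalent to

$$\chi=Z\varphi_*+\varphi_**\sigma,\qquad\sigma=\sum_jZ_j\big(\rho_j-n_j+\alpha n_jZ_j\chi\big). \tag{16}$$

Differentiating Eq. (9) gives $D'(Z)=-(\chi-Z\varphi)(0)$, that is,

$$D'(Z)=Z\varepsilon_*-\int\varphi_*\,\sigma\,d^3x . \tag{17}$$

Define $B\ge0$ by $\kappa_*^2B=4\pi\ell\big[\sum_jn_jZ_jD_j+(\alpha-1)N_2\bar\psi\big]$. Equation (15) says that $\sigma\ge-\kappa_*^2B/4\pi\ell$. The kernel $\varphi_*$ is positive and has integral $4\pi\ell/\kappa_*^2$. Therefore

$$\chi\ge Z\varphi_*-B,\qquad D(Z)\le\tfrac12Z^2\varepsilon_*+ZB . \tag{18}$$

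This inequality also controls $B$. We substitute it, through $D_j\le D(Z_j)$, into the definition of $B$ and use $\kappa_*^2-4\pi\ell N_2\ge\kappa^2$:

$$B\le\bar B\equiv\frac{4\pi\ell}{\kappa^2}\Big[\tfrac12\varepsilon_*N_3+(\alpha-1)N_2\bar\psi\Big]. \tag{19}$$

Equations (7), (10), (18) and (19) now give a ceiling valid for any composition, density and temperature:

$$\boxed{\ln f\le Z_1Z_2\ell\kappa+\tfrac12(Z_1+Z_2)^2\,\ell(\kappa_*-\kappa)+(Z_1+Z_2)\bar B .} \tag{20}$$

The Gamow exponent does not appear here. The masses and $\hbar$ enter only through $\alpha$. If the ions are made heavier at fixed densities and temperature, the ceiling decreases to a finite limit, whereas the ratio $r_{12}$ of [2] grows without bound. That ratio therefore cannot describe the equilibrium rate (1) of the mixture.

At weak coupling the argument can be made sharp. Let $\kappa_D^2=\kappa^2+4\pi\ell N_2$ and $\varepsilon=\ell\kappa_D\le\frac12$. Suppose that $\lambda_j\le\ell$ for all nuclei, which for protons means $T\lesssim50$ keV. Appendix B proves that

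$$\boxed{\left|\,\ln f-Z_1Z_2\,\varepsilon+2\pi Z_1Z_2(Z_1+Z_2)\,\ell^3N_3\ln\frac1\varepsilon\,\right|\le C\varepsilon^2 .} \tag{21}$$

The constant $C$ depends only on the charges and on an upper bound for $\kappa_D/\kappa$. The term $Z_1Z_2\varepsilon$ is Salpeter's, and the logarithm is the one expected from formal cluster expansions [6,20]. The new content is that all remaining contributions sum to $O(\varepsilon^2)$, however large $\tau$ is. We have not evaluated $C$, so the examples below use only the explicit inequalities (14) and (20).

We take the conditions considered in [2], with the nondegenerate electron value $\kappa^2=4\pi\ell N_1$. Then $\bar\psi=1$, and $\alpha-1$ is of order $10^{-5}$ or less.

For equimolar DT at $10\ {\rm g/cm^3}$ and $T=0.1$ keV, we have $\ell\kappa=0.300$, $\varepsilon_*=0.124$ and $\bar B=0.062$. For the solar center we use $156\ {\rm g/cm^3}$ and $T=1.336$ keV, and adopt mass fractions 0.34 of hydrogen and 0.66 of helium. This gives $\ell\kappa=0.0315$, $\varepsilon_*=0.0182$ and $\bar B=0.0226$.

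| Reaction | $1+r_{12}$ from [2] | Ceiling on $f$, Eq. (20) | Salpeter's factor | Bound on $\Delta$, Eq. (14) |
|---|---|---|---|---|
| D + T | $1.8\times10^5$ | 1.96 | 1.53 | 0.018 |
| $p+{}^7$Be | $4.2\times10^5$ | 1.60 | 1.22 | 0.005 |
| $p+p$ | 1.003 | 1.12 | 1.05 | 0.001 |

The ceiling includes ordinary screening, which [2] omits, and still lies about five orders of magnitude below the first two predictions. By the last column, all effects not contained in the free energy $h$ change these rates by less than 2%, 0.5% and 0.1% respectively.

To sum up, the contact rate in an equilibrium plasma is bounded above by a purely thermodynamic factor times the Gamow rate. For quantum ionic mixtures this bound is accurate up to a two-body correction, has an explicit ceiling, and reduces to Salpeter's formula uniformly in the barrier height. In this model the momentum tail produces no large acceleration at any order in the collisions. With fully dynamical electrons only Eq. (7) has been proved. Resonant reactions and nonequilibrium plasmas are outside the scope of the argument.

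## APPENDIX A

## THE TRACE INEQUALITY AND THE SIZE OF THE TUNNELING PATHS

To prove Eq. (6), we fix the particle numbers and boundary phases and sum over them at the end. Let $\mathcal U({\bf y})$ translate the medium. It commutes with $H$, and $\Phi({\bf y})=\mathcal U({\bf y})\Phi(0)\mathcal U({\bf y})^\dagger$. With $Z=\sum_sZ_s$ and $H_Z=H+Z\Phi(0)$,

$$H+\sum_sZ_s\Phi({\bf y}_s)=\sum_s\frac{Z_s}{Z}\,\mathcal U({\bf y}_s)H_Z\,\mathcal U({\bf y}_s)^\dagger . \tag{A1}$$

Take the paths ${\bf y}_s(t)$ piecewise constant at first. By Trotter's formula, the ordered exponential in Eq. (3) is a strong limit of products of factors $\mathcal U_ke^{-t_kH_Z}\mathcal U_k^\dagger$, with $t_k>0$ and $\sum_kt_k=1$. Hölder's inequality for the norms $\|A\|_p=({\rm Tr}|A|^p)^{1/p}$ [21] gives

$$\Big\|\prod_k\mathcal U_ke^{-t_kH_Z}\mathcal U_k^\dagger\Big\|_1\le\prod_k\big\|e^{-t_kH_Z}\big\|_{1/t_k}={\rm Tr}\,e^{-H_Z}. \tag{A2}$$

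The trace norm is lower semicontinuous, so the limit obeys the same bound. Continuous paths follow by uniform approximation, under which the Feynman–Kac kernels converge for Coulomb singularities. This proves the second inequality in (6), whatever the statistics of the medium.

For the first inequality, regard ${\bf R}$ as the coordinate of one more quantum particle, of mass $m_c$. Add its kinetic energy to $H$ and replace $\Phi({\bf y})$ by $\Phi({\bf R}+{\bf y})$. Equation (A1) still holds, with $\mathcal U$ acting on the medium alone, ${\bf y}_1=\xi_2{\bf r}$ and ${\bf y}_2=-\xi_1{\bf r}$. After the sum over particle numbers and phases, the trace of the ordered exponential is proportional to $E_{\bf R}I$. The right side of (A2) becomes the same constant times $\Xi_c$.

To prove Eq. (14), note that a free bridge has $E\int dt/r=\sqrt{2\pi}/\lambda_r$. Jensen's inequality then gives $g_C\ge\exp(-\sqrt{2\pi}Z_1Z_2\ell/\lambda_r)$. The unnormalized Coulomb weight is at most 1, and each component of the free bridge has variance at most $\lambda_r^2/4$. Hence, at every $t$,

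$$E_Q\,e^{r^2/\lambda_r^2}\le g_C^{-1}E\,e^{r^2/\lambda_r^2}\le2^{3/2}g_C^{-1}\le e^{r_0^2/\lambda_r^2}. \tag{A3}$$

Jensen's inequality now yields $E_Q\,r\le r_0$, and also $E_Q\,e^{\kappa^2r^2/6}\le e^{\kappa^2r_0^2/6}$ when $\kappa^2\lambda_r^2\le6$. Since $\xi_i\le1$, Eq. (14) follows.

## APPENDIX B

## THE FREE ENERGY OF A CHARGE AT WEAK COUPLING

We work under the assumptions of Eq. (21). Constants $C$ may change from line to line and have the dependence stated there. All test charges are at most $\max(Z_c,\max_jZ_j)$. The assumptions imply

$$\bar\psi\le C,\qquad\ell^3N_k\le C\varepsilon^2\ \ (k\le3),\qquad N_2\!\int\!\varphi^2\le C\varepsilon,\qquad\alpha-1\le C\varepsilon^2,\qquad B\le C\varepsilon .$$

Put $\varphi_D=\varphi_{\kappa_D}$ and

$$\varepsilon_D=\ell(\kappa_D-\kappa),\qquad\theta=4\pi\ell^3N_3\ln\frac1\varepsilon,\qquad D_0(Z)=\frac{Z^2\varepsilon_D}{2}-\frac{Z^3\theta}{6}.$$

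We show that $D_j=D_0(Z_j)+O(\varepsilon^2)$. The method is to bound the fluctuations from below, which improves the Jensen step (15), and then to repeat the argument leading to Eq. (19).

Let $\langle\cdot\rangle_S$ be the average in the presence of a set $S$ of at most two test loops. Write $\int da=\sum_j\int d^3x\,E$, $u(a,S)=\sum_{s\in S}u(a,s)$ and $w_a=z_ae^{-U_a-u(a,S)}$. Then

$$\langle w_a\rangle_S=n_ae^{-u(a,S)}\exp\big(D[S\cup a]-D[S]-D_a\big),$$

where $D_a$ is $D_j$ for the species of $a$. There is a similar formula for two loops. By Eqs. (10) and (18), each $D$ that occurs lies between $0$ and $C\varepsilon$, whatever the shapes of the loops. Thus

$$\langle w_a\rangle_S=n_ae^{-u(a,S)}[1+O(\varepsilon)],\qquad\langle w_aw_{a'}\rangle_S\le n_an_{a'}(1+C\varepsilon). \tag{B1}$$

We bound the variance of $U_b$ by means of a trial variable, in the spirit of Mermin's inequality [22]. Let

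$$Y=\sum_a\eta(a)-\int da\,w_a\eta(a),\qquad\eta(a)=Z_aZ_b\,\varphi_D({\bf x}_a-{\bf x}_b),$$

where ${\bf x}_a$ and ${\bf x}_b$ are the starting points of the loops. Singling out one loop in the grand sum gives the Georgii–Nguyen–Zessin identity [23]. For a function $F$ of the configuration $\mathcal C$ it reads

$$\langle YF\rangle_S=\int da\,\eta(a)\,\big\langle w_a[F(\mathcal C\cup a)-F(\mathcal C)]\big\rangle_S .$$

Taking $F=1$ shows that $\langle Y\rangle_S=0$. Hence ${\rm Var}_SU_b\ge2\langle YU_b\rangle_S-\langle Y^2\rangle_S$. Taking $F=U_b$ and $F=Y$, and abbreviating $u=u(a,b)$, we obtain

$${\rm Var}_SU_b\ge\int da\,\langle w_a\rangle_S\,\eta\,(2u-\eta)-\iint da\,da'\,\langle w_aw_{a'}\rangle_S\big(1-e^{-u(a,a')}\big)\eta(a)\eta(a'). \tag{B2}$$

The integrals are evaluated with the identity $\varphi-\varphi_D=N_2\,\varphi*\varphi_D$. The function $\varphi_D*\varphi*\varphi_D$ has positive Fourier coefficients, so it is largest at the origin. Therefore

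$$\int da\,n_a\eta^2+\iint da\,da'\,n_an_{a'}u(a,a')\eta(a)\eta(a')\le Z_b^2N_2\int\varphi_D\,\varphi=Z_b^2\varepsilon_D .$$

The function $\varphi*\varphi_D$ equals $4\pi\ell^2(\kappa_D^2-\kappa^2)^{-1}\int_\kappa^{\kappa_D}e^{-kx}dk$, and its slope is at most $2\pi\ell^2$ in magnitude. Also $E|\boldsymbol\omega(t)|\le\ell$. With $l_b=1+\ell^{-1}\int_0^1|\boldsymbol\omega_b|\,dt$, it follows that

$$\int da\,n_a\eta u\ge Z_b^2\varepsilon_D-C\varepsilon^2l_b .$$

In Eq. (B2) we use these two estimates together with $1-e^{-x}\le x$ and $\eta(2u-\eta)\le u^2$. The $O(\varepsilon)$ corrections in (B1) multiply integrals of absolute size $O(\varepsilon)$. The result is

$${\rm Var}_SU_b\ge Z_b^2\varepsilon_D-\int da\,n_a\big(1-e^{-u(a,S)}\big)u^2-C\varepsilon^2l_b . \tag{B3}$$

Now let $S$ consist of a charge $Z\ge0$ at rest at the origin, denoted by $o$, and of the loop $b$ with its charge multiplied by $s\in(0,1]$. Then

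$$1-e^{-u(a,S)}\le\min(1,su)+u(a,o).$$

The convex function $W(u)=s[u^3-(u-1/s)_+^3]$ satisfies $u^2\min(1,su)\le W(u)\le\min(su^3,3u^2)$. We apply Jensen's inequality to the time integral in $u$ and then shift ${\bf x}_a$, which removes the loop shapes. Using $3u^2$ for $x<\ell$ and $su^3$ for $x>\ell$, we find

$$\int da\,n_aW(u)\le\sum_jn_j\int W(Z_jZ_b\varphi)\,d^3x\le sZ_b^3\theta+C\varepsilon^2 .$$

Taylor's formula in $s$ and Eq. (B3) then give

$$\ln\langle e^{-U_b}\rangle_o+\langle U_b\rangle_o=\int_0^1(1-s)\,{\rm Var}_SU_b\,ds\ge D_0(Z_b)-C\varepsilon^2l_b-p(b), \tag{B4}$$

where $p(b)=\int da\,n_a\,u(a,b)^2u(a,o)\ge0$.

We average over the shape of $b$, using Jensen's inequality and $E\,l_b\le2$. For $Z=0$ we have $p=0$, so for a suitable constant $C_1$

$$d_j\equiv D_j-D_0(Z_j)+C_1\varepsilon^2\ge0 . \tag{B5}$$

This is the required lower bound. It holds for every species and for $j=1,2,c$.

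For $Z>0$, let $p_j({\bf x})$ be the mean of $p(b)$ over loops of species $j$ starting at ${\bf x}$. The same averaging improves Eq. (15) to

$$\rho_j\ge n_je^{-A_j},\qquad A_j=Z_jM_j\chi+d_j+p_j .$$

Put $q(A)=e^{-A}-1+A\ge0$. Since $M_j\chi\le\alpha\chi+(\alpha-1)\bar\psi$, the source in Eq. (16) obeys

$$\sigma\ge\sum_jn_jZ_j\big[q(A_j)-d_j-p_j-(\alpha-1)Z_j\bar\psi\big]. \tag{B6}$$

We integrate Eq. (B6) against $\varphi_*$. The last term contributes $O(\varepsilon^2)$.

In the term with $p_j$, we bound $u(a,b)^2$ by a constant times the time average of $\varphi^2$. We then integrate over ${\bf x}_b$ at fixed ${\bf x}_a-{\bf x}_b$, using the Schwarz inequality and $\varphi_*\le\varphi$. This gives

$$\sum_jn_jZ_j\int\varphi_*\,p_j\le C\Big(N_2\int\varphi^2\Big)^2\le C\varepsilon^2 .$$

In the term with $q$, we keep only the shell $\ell\le x\le1/\kappa_D$. We have $\varphi_*\ge\ell/x-C\varepsilon$, and hence $M_j\varphi_*\ge\ell/(x+\ell)-C\varepsilon$. Equations (18) and (B5) then imply $A_j\ge y-y'$, where

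$$y=ZZ_j\ell/x,\qquad y'=C(\ell^2/x^2+\varepsilon).$$

The function $q$ increases on the positive axis, and its slope on $[0,y]$ is at most $y$. So $q(A_j)\ge q((y-y')_+)$, and the latter lies between $y^2/2-y^3/6-yy'$ and $y^2/2$. Consequently, in the shell,

$$\varphi_*\,q(A_j)\ge\frac{Z^2Z_j^2\ell^3}{2x^3}-C\Big(\frac{\ell^4}{x^4}+\frac{\varepsilon\ell^2}{x^2}\Big).$$

Integration gives $\sum_jn_jZ_j\int\varphi_*\,q(A_j)\ge Z^2\theta/2-C\varepsilon^2$.

We insert these estimates in Eq. (17), use $\varepsilon_*-\varepsilon_D\le C\varepsilon^3$, and integrate over $Z$:

$$D(Z)\le D_0(Z)+ZB'+C\varepsilon^2,\qquad\kappa_*^2B'=4\pi\ell\sum_jn_jZ_jd_j . \tag{B7}$$

Since $D_j\le D(Z_j)$, it follows that $d_j\le Z_jB'+C\varepsilon^2$. Substitution in the definition of $B'$ gives $(\kappa_*^2-4\pi\ell N_2)B'\le C\kappa^2\varepsilon^2$, so $B'\le C\varepsilon^2$. Equations (B5) and (B7) now yield

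$$|D_j-D_0(Z_j)|\le C\varepsilon^2,\qquad j=1,2,c . \tag{B8}$$

Finally, $Z_c^2-Z_1^2-Z_2^2=2Z_1Z_2$ and $Z_c^3-Z_1^3-Z_2^3=3Z_1Z_2Z_c$. Hence

$$h=Z_1Z_2\,\varepsilon-\tfrac12Z_1Z_2Z_c\,\theta+O(\varepsilon^2).$$

Because $\lambda_r^2=\lambda_1^2+\lambda_2^2\le2\ell^2$, we have $r_0\le C\ell$, and Eq. (14) gives $\Delta\le C\varepsilon^2$. Equation (12) then proves Eq. (21).

---

[1] V. M. Galitskii and V. V. Yakimets, Sov. Phys. JETP **24**, 637 (1967).

[2] V. I. Savchenko, *Quantum, Multi-Body Effects and Nuclear Reaction Rates in Plasmas*, arXiv preprint (February 2000); see also astro-ph/9904289.

[3] N. J. Fisch, M. G. Gladush, Yu. V. Petrushevich, P. Quarati and A. N. Starostin, arXiv:1110.3482.

[4] M. Bonitz *et al.*, *Quantum effects in plasmas*, arXiv:2604.03757.

[5] E. E. Salpeter, Aust. J. Phys. **7**, 373 (1954).

[6] H. E. DeWitt, H. C. Graboske and M. S. Cooper, Astrophys. J. **181**, 439 (1973).

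[7] B. Jancovici, J. Stat. Phys. **17**, 357 (1977); A. Alastuey and B. Jancovici, Astrophys. J. **226**, 1034 (1978).

[8] L. S. Brown and R. F. Sawyer, Rev. Mod. Phys. **69**, 411 (1997).

[9] L. S. Brown, D. C. Dooling and D. L. Preston, arXiv:physics/0509190.

[10] B. Militzer and E. L. Pollock, Phys. Rev. B **71**, 134303 (2005); A. I. Chugunov, H. E. DeWitt and D. G. Yakovlev, arXiv:0707.3500.

[11] J. N. Bahcall, L. S. Brown, A. Gruzinov and R. F. Sawyer, Astron. Astrophys. **383**, 291 (2002).

[12] A. L. Zubarev, J. Phys. A **41**, 312004 (2008).

[13] B. Acharya *et al.*, *Solar fusion III*, arXiv:2405.06470.

[14] A. J. Leggett and G. Baym, Phys. Rev. Lett. **63**, 191 (1989); Nature **340**, 45 (1989).

[15] H. Narnhofer and W. Thirring, Acta Phys. Austriaca **41**, 281 (1975).

[16] T. Kennedy, Commun. Math. Phys. **92**, 269 (1983); J. R. Fontaine, *ibid.* **103**, 241 (1986).

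[17] J. Boursier and T. Leblé, arXiv:2611.17174.

[18] E. Thoma, arXiv:2501.02733.

[19] B. Widom, J. Chem. Phys. **39**, 2808 (1963).

[20] R. Abe, Prog. Theor. Phys. **22**, 213 (1959).

[21] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 2.

[22] N. D. Mermin, Phys. Rev. **171**, 272 (1968).

[23] X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).
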